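\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cases}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Sub}{\mathcal S}
\newcommand{\vep}{\varepsilon}

\title[Singular Dirichlet problems via the largest subsolution]
{Singular Dirichlet problems for fully nonlinear parabolic equations in one
dimension: a short proof via the largest subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35A02, 35K61, 35D40}
\keywords{singular Dirichlet problem, viscosity solutions, large solutions}

\begin{document}

\begin{abstract}
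We give a short proof of Kagaya's existence, uniqueness and non-existence
theorems for $u_t=f(g(u_x)u_{xx})$ on an interval with boundary value $+\infty$.
One construction, the largest subsolution, covers all existence cases and needs
no growth bound on the initial function. Maximality bounds $u_t$ from above, and
uniqueness then follows from a dilation. Non-existence follows from an
exponential wave. In one range of exponents, uniqueness is proved among solutions
whose boundary divergence is uniform in time. The original proof uses this
property tacitly, and we show that the statement is false without it.
\end{abstract}

\maketitle

\section{Introduction}

Let $b>0$ and $I=(-b,b)$. The subject of this note is the problem
\begin{numcases}{}
u_t=f(g(u_x)u_{xx}) & in $I\times(0,\infty)$, \label{eq}\\
\lim_{x\to\pm b}u(x,t)=\infty & for each $t>0$, \label{bc}\\
u(\cdot,0)=u_0 & in $I$. \label{ic}
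\end{numcases}
Two assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $f$ is an increasing homeomorphism of $\R$ with $f(0)=0$.
\item[(A2)] $g$ is continuous and positive on $\R$, and for some $\alpha\in\R$
the function $|s|^\alpha g(s)$ has finite positive limits as $s\to\pm\infty$.
\end{itemize}
For $\alpha\le1$ a third one is needed.
\begin{itemize}
\item[(A3)] For some $\beta>0$ the function $|s|^{-\beta}|f(s)|$ has finite
positive limits as $s\to\pm\infty$.
\end{itemize}
The model cases have $f(s)=|s|^{\beta-1}s$. The choice
$g(s)=(p-1)|s|^{p-2}+\vep$, with $p\ge2$ and $\vep>0$, gives an equation of
$p$-Laplace type with $\alpha=2-p$. The choice
$g(s)=(1+s^2)^{(1-3\beta)/(2\beta)}$ gives motion by the $\beta$-th power of
curvature, with $\alpha=3-1/\beta$. For convex curves the latter problem was
treated by Choi, Choi and Daskalopoulos \cite{CCD}.

Kagaya \cite{K} found how the solvability of \eqref{eq}--\eqref{ic} depends on
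$\alpha$, $\beta$ and $u_0$, building on work with Liu \cite{KL} on the singular
Neumann problem. Our aim is a simpler proof of the three main theorems of
\cite{K}. We use the following conditions on $u_0\in C(I)$.
\begin{itemize}
\item[(B1$'$)] $u_0$ is bounded below.
\item[(B2$'$)] $u_0(x)\to\infty$ as $x\to\pm b$.
\item[(B3)] For some $\gamma_\pm\ge0$ and $D_\pm>0$, the function
$u_0(x)-D_\pm\psi_{\gamma_\pm}(b\mp x)$ has a finite limit as $x\to\pm b$. Here
$\psi_\gamma(s)=s^{-\gamma}$ for $\gamma>0$, and $\psi_0(s)=-\log s$.
\end{itemize}
Each condition implies the one before it. The first two are weaker than (B1) and
(B2) of \cite{K}, which ask respectively for $u_0\in C([-b,b])$, and for
(B2$'$) together with a power bound on the growth.

The boundary condition calls for a comment. The limit in \eqref{bc} is taken at
each fixed time. The proof of \cite[Theorem 3.1]{K}, on which the other
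comparison results there depend, uses it along points whose times vary and may
tend to $0$. That step requires uniformity in time:
\begin{equation}\label{U}
\lim_{x\to\pm b}\ \inf_{0\le t\le T}u(x,t)=\infty\qquad\text{for every }T>0.
\tag{U}
\end{equation}
For $1<\alpha\le2$ the distinction matters. Without \eqref{U}, the uniqueness
assertion of \cite[Theorem 1.2]{K} is false (Proposition \ref{p:example}). We
therefore include \eqref{U} in that one assertion. All the others are proved
with \eqref{bc} exactly as it stands.

The results are numbered as in \cite{K}, and solutions are understood in the
viscosity sense of Definition \ref{d:sol}.

\begin{thm}\label{t:1}
Let $\alpha>2$. Under {\rm(B2$'$)}, problem \eqref{eq}--\eqref{ic} has a
solution. Under {\rm(B3)}, the solution is unique and continuous.
\end{thm}

For $\alpha\le2$ the initial function need not diverge.

\begin{thm}\label{t:2}
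Let $1<\alpha\le2$. Under {\rm(B1$'$)}, problem \eqref{eq}--\eqref{ic} has a
solution. Under {\rm(B3)} with $\gamma_\pm\ge\frac{2-\alpha}{\alpha-1}$, exactly
one solution satisfies \eqref{U}. It is continuous, and it is the largest of all
solutions.
\end{thm}

For $\alpha\le1$ the growth of $f$ decides.

\begin{thm}\label{t:3}
Let $\alpha\le1$ and assume {\rm(A3)}.
\begin{itemize}
\item[(a)] If $\beta(1-\alpha)\ge1$, then \eqref{eq}--\eqref{ic} has no
solution, whatever $u_0$ is.
\item[(b)] If $\beta(1-\alpha)<1$ and {\rm(B1$'$)} holds, then
\eqref{eq}--\eqref{ic} has a solution.
\end{itemize}
\end{thm}

In particular, under (B1$'$) the $p$-Laplace type problem is solvable exactly
when $\beta(p-1)<1$. The curvature flow problem is solvable for all $\beta$
under (B2$'$), and for $\beta\le1$ under (B1$'$).

Let us compare the argument with that of \cite{K}, the only earlier proof we
know. For uniqueness we keep an idea of \cite{KL,K}: dilate the subsolution, and
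control the error by a bound on its time derivative. We also keep the
supersolution $\phi+Kt$ of \cite[Lemma 3.5]{K}. In \cite{K} the time bound comes
from a sup-convolution, which requires auxiliary comparison theorems, two-sided
estimates of the divergence rate, and an analysis near $t=0$. We observe that
only an upper bound is needed, and that the largest subsolution has one by the
classical device of translating in time. The ordinary comparison principle then
suffices.

For existence, \cite{K} treats three cases by approximation and relaxed limits.
It uses a glued supersolution whose exponent solves an ODE, and the glued
$\log\log$ subsolutions of \cite{KL}. We apply Perron's method once, with a fixed
power as upper barrier and a small multiple of a logarithm as lower barrier. For
non-existence we follow \cite{K} in sending fast waves in from the boundary, but
choose a bounded exponential profile. Sections \ref{s:comp} and \ref{s:exist}
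thus replace the whole of the argument in \cite{K}. The appendix concerns only
the question of uniformity, which is not addressed there.

Interior bounds by barriers that blow up, and the maximal solutions they produce,
go back to Keller \cite{Ke} and Osserman \cite{O}. See \cite{AV} for a parabolic
version with absorption, and \cite{BIV,MP} for infinite boundary values in
singular $p$-Laplace equations without absorption.

Section \ref{s:def} fixes the definitions and lists the textbook facts we use.
Section \ref{s:comp} contains the comparison principle, and Section
\ref{s:exist} the proofs of the theorems. Appendix \ref{s:app} relates
\eqref{bc} to \eqref{U}.

\section{Definition of viscosity solutions}\label{s:def}

Put $Q_0=I\times[0,\infty)$ and $\A[w]=g(w_x)w_{xx}$. The upper and lower
semicontinuous envelopes of $u$ on $Q_0$ are written $u^*$ and $u_*$.

\begin{defi}\label{d:sol}
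A \emph{subsolution} is an upper semicontinuous $w:Q_0\to\R$ such that
$\varphi_t\le f(\A[\varphi])$ at every interior point where a $C^2$ function
$\varphi$ touches $w$ locally from above. \emph{Supersolutions} are defined
symmetrically. We call $u$ a \emph{solution} of \eqref{eq}--\eqref{ic} if $u^*$
is a subsolution, $u_*$ is a supersolution satisfying \eqref{bc}, and
$u^*(\cdot,0)=u_*(\cdot,0)=u_0$ in $I$.
\end{defi}

These are the solutions of \cite[Definition 2.1]{K}. Our sub- and supersolutions
carry no boundary condition, and we use the same words on smaller rectangles.
For $\phi\in C(I)$, let $\Sub(\phi)$ be the set of subsolutions $w$ on $Q_0$
with $w(\cdot,0)\le\phi$.

We quote three facts, valid whenever $f$ is continuous and increasing and $g$ is
continuous and positive.
\begin{itemize}
\item[(V1)] Let $w$ be a subsolution and $v$ a supersolution on
$[a,a']\times[s,T)$. If $w\le v$ wherever $x\in\{a,a'\}$ or $t=s$, then $w\le v$
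throughout (\cite[Theorem 8.2 and its proof]{CIL}, \cite[Section 3.1]{G}).
\item[(V2)] If the supremum $u$ of a nonempty family of subsolutions is locally
bounded above, then $u^*$ is a subsolution \cite[Lemma 4.2]{CIL}.
\item[(V3)] Let $u$ be a locally bounded subsolution such that $u_*$ violates the
supersolution inequality at an interior point. Then there is a subsolution
$\hat u\ge u$, $\hat u\ne u$, which equals $u$ outside any prescribed
neighborhood of that point \cite[Lemma 4.4]{CIL}.
\end{itemize}

We write $X\asymp Y$ when $X/Y$ lies between two positive constants. By (A2),
for $\gamma>-1$ and $d\downarrow0$,
\begin{equation}\label{rate}
|w_x|\asymp d^{-\gamma-1},\quad |w_{xx}|\asymp d^{-\gamma-2}
\quad\Longrightarrow\quad |\A[w]|\asymp d^{\gamma(\alpha-1)+\alpha-2}.
\end{equation}
The reflection $x\mapsto-x$ preserves our assumptions, so an argument given at
$x=b$ also applies at $x=-b$.

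\section{Comparison principle}\label{s:comp}

We begin with subsolutions that are bounded above.

\begin{lem}\label{l:bdd}
On $(-r,r)\times[0,T)$, let $w$ be a subsolution that is bounded above, and let
$v$ be a supersolution that tends to $\infty$ as $x\to\pm r$, uniformly in $t$.
If $w\le v$ at $t=0$, then $w\le v$.
\end{lem}

\begin{proof}
Apply (V1) on $[-r',r']\times[0,T)$ with $r'<r$ close to $r$.
\end{proof}

A dilation reduces the general case to this one.

\begin{thm}\label{t:comp}
Let $\phi\in C^2(I)$ tend to $\infty$ at $\pm b$, with $\phi''$ bounded below and
$\A[\phi]$ bounded above. Let $u$ be a subsolution and $v$ a supersolution
satisfying \eqref{U}. If $u(\cdot,0)\le\phi\le v(\cdot,0)$, then $u\le v$ in
$Q_0$.
\end{thm}

\begin{proof}
Choose $M>0$ with $\phi''\ge-2M$ and $\A[\phi]\le M$, and put $K=2f(2M)$.

\emph{Step 1. Dilation.}
For $x_0\in I$, $1<\lambda\le2$ and $w\in\Sub(\phi)$, define
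\[
w_\lambda(x,t)=\lambda\,w\Big(x_0+\frac{x-x_0}{\lambda},\,t\Big)
-(\lambda-1)\big(\phi(x_0)+4Mb^2\big).
\]
This is a subsolution of \eqref{eq} with $f$ replaced by
$f_\lambda(q)=\lambda f(\lambda q)$. It is bounded above on each $I\times[0,T]$,
since the first argument of $w$ stays in a compact subset of $I$. The convexity
of $\phi+M(x-x_0)^2$ gives
\[
\lambda\phi\Big(x_0+\frac{x-x_0}{\lambda}\Big)
\le\phi(x)+(\lambda-1)\phi(x_0)+\Big(1-\frac1\lambda\Big)M(x-x_0)^2,
\]
so $w_\lambda(\cdot,0)\le\phi$. Finally, $w_\lambda(x_0,t)\to w(x_0,t)$ as
$\lambda\downarrow1$.

\emph{Step 2. The largest subsolution.}
Since $f_\lambda(\A[\phi])\le K$, Lemma \ref{l:bdd} for $f_\lambda$ gives
$w_\lambda\le\phi+Kt$. Set $x=x_0$ and let $\lambda\downarrow1$. As $x_0$ is
arbitrary, $w\le\phi+Kt$ for all $w\in\Sub(\phi)$. By (V2),
$W=(\sup\Sub(\phi))^*$ is then the largest element of $\Sub(\phi)$, and
$u\le W\le\phi+Kt$. For $h>0$ the function $W(x,t+h)-Kh$ is again in
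$\Sub(\phi)$. Hence
\begin{equation}\label{lip}
W(x,t+h)\le W(x,t)+Kh .
\end{equation}

\emph{Step 3. Comparison.}
Let $\varphi$ touch $W_\lambda$ from above at an interior point, and let
$q=\A[\varphi]$ there. By Step 1 and \eqref{lip},
\[
\varphi_t\le\min\{f_\lambda(q),\lambda K\}\le f(q)+\eta_\lambda,
\qquad\text{where }\ \eta_\lambda=\max_{[0,f^{-1}(K)]}(f_\lambda-f)\ge0 .
\]
The second inequality holds for $q<0$ because $f_\lambda(q)\le f(q)$, and for
$q>f^{-1}(K)$ because $\lambda K\le f_\lambda(f^{-1}(K))\le K+\eta_\lambda$. Thus
$W_\lambda-\eta_\lambda t$ is a subsolution of \eqref{eq}, and it lies below $v$
by Lemma \ref{l:bdd}. Set $x=x_0$ and let $\lambda\downarrow1$. Since $f$ is
continuous, $\eta_\lambda\to0$, and we obtain $u\le W\le v$.
\end{proof}

\begin{cor}\label{c:comp}
Let $\alpha>1$, and let $u_0$ satisfy {\rm(B3)} with
$\gamma_\pm\ge\frac{2-\alpha}{\alpha-1}$. If $u$ and $v$ are solutions of
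\eqref{eq}--\eqref{ic} and $v$ satisfies \eqref{U}, then $u^*\le v_*$.
\end{cor}

\begin{proof}
Given $\vep>0$, the Weierstrass theorem provides a polynomial $P$ such that
\[
\phi(x)=D_+\psi_{\gamma_+}(b-x)+D_-\psi_{\gamma_-}(b+x)+P(x)
\]
satisfies $|\phi-u_0|\le\vep$. Both $\phi$ and $\phi''$ tend to $\infty$ at
$\pm b$, and $\A[\phi]$ is bounded by \eqref{rate}. Property \eqref{U} passes
from $v$ to $v_*$. So Theorem \ref{t:comp} gives $u^*-\vep\le v_*+\vep$.
\end{proof}

\section{Existence and nonexistence of solutions}\label{s:exist}

\subsection{Existence for $\alpha>1$ or $\beta(1-\alpha)<1$}

The boundary value $+\infty$ puts no restriction on subsolutions, so the natural
candidate is the supremum of all of $\Sub(u_0)$.

\begin{prop}\label{p:exist}
Assume that $\alpha>1$, or that {\rm(A3)} holds and $\beta(1-\alpha)<1$. Assume
{\rm(B1$'$)}, and also {\rm(B2$'$)} if $\alpha>2$. Then $u=\sup\Sub(u_0)$ is a
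solution of \eqref{eq}--\eqref{ic}. Under {\rm(B2$'$)} it satisfies \eqref{U}.
\end{prop}

\begin{proof}
After adding a constant we have $u_0\ge0$, and so $u\ge0$.

\emph{Step 1. Interior bound.}
Fix $0<r<b$ and $T>0$. On $(-r,r)\times[0,T]$ let
\[
V(x,t)=(1+t)(r^2-x^2)^{-\gamma},\qquad d=r-|x|.
\]
If $\gamma$ is large, then $f(\A[V])=o(d^{-\gamma})$ as $d\to0$, uniformly in
$t$. Indeed, by \eqref{rate}, $\A[V]$ is bounded when $\alpha>1$, while for
$\alpha\le1$
\[
f(\A[V])\asymp d^{-\beta(1-\alpha)\gamma-\beta(2-\alpha)}
\qquad\text{and}\qquad\beta(1-\alpha)<1 .
\]
Since $V_t\asymp d^{-\gamma}$, the function $V+Ct$ is a supersolution for large
$C$. By Lemma \ref{l:bdd}, every $w\in\Sub(u_0)$ satisfies
$w\le V+Ct+\max_{[-r,r]}u_0$ for $|x|<r$, $t<T$. Hence $u$ is locally bounded in
$Q_0$.

\emph{Step 2. Initial condition and equation.}
For $|x_0|<r<b$ and $\vep>0$ consider
\begin{equation}\label{parab}
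P_\pm(x,t)=u_0(x_0)\pm\big(\vep+A(x-x_0)^2+Bt\big).
\end{equation}
Take $A$ large and then $B$ large. Then $P_-\in\Sub(u_0)$, and $P_+$ is a
supersolution which, by Step 1, exceeds $u$ on the bottom and sides of
$[-r,r]\times[0,1)$. Applying (V1) to each member of $\Sub(u_0)$, we get
$P_-\le u\le P_+$ on this rectangle. Therefore $u^*=u_*=u_0$ at $t=0$. By (V2),
$u^*\in\Sub(u_0)$, so $u=u^*$ is the largest element of $\Sub(u_0)$. By (V3),
$u_*$ is a supersolution.

\emph{Step 3. Boundary condition.}
Under (B2$'$), for every $M$ there is an affine function $\ell\le u_0$ with
$\ell(b)=M$. It is a stationary solution of \eqref{eq}, so $u_*\ge\ell$ in $Q_0$.
This proves \eqref{U} and \eqref{bc}.

It remains to treat $\alpha\le2$, in which case $\kappa=\inf_{p\ge1}p^2g(p)>0$.
Given $T,a>0$, put $c=f(\kappa/a)$, $\delta=ae^{-cT/a}$ and
\begin{equation}\label{log}
w=\max\{z,0\},\qquad
z(x,t)=c\min\{t,T\}-a\log\Big(1+\frac{b-x}{\delta}\Big).
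\end{equation}
Where $z\ge0$ we have $\delta+b-x\le a$, and hence
\[
z_x=\frac a{\delta+b-x}\ge1,\qquad z_{xx}=\frac{z_x^2}{a},\qquad
f(\A[z])\ge f(\kappa/a)=c .
\]
Since $z$ is $c$-Lipschitz in $t$ and $0$ solves \eqref{eq}, $w$ is a
subsolution. It is continuous and vanishes at $t=0$, so $u_*\ge w$. Thus
$\liminf_{x\to b}u_*(x,T)\ge f(\kappa/a)T$. Letting $a\to0$ gives \eqref{bc}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}\,{\rm(b)}]
Proposition \ref{p:exist} gives a solution $u$ in every case. Any solution $v$
has $v^*\in\Sub(u_0)$, so $v^*\le u$. Now assume $\alpha>1$ and (B3) with the
stated exponents; note that $\frac{2-\alpha}{\alpha-1}<0$ for $\alpha>2$. If $v$
satisfies \eqref{U}, Corollary \ref{c:comp} yields $u\le v_*\le v^*\le u$. So $v$
is continuous and equals $u$. This applies to $u$ itself. When $\alpha>2$ it
applies to every solution, by Proposition \ref{p:large}.
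\end{proof}

\subsection{Non-existence for $\beta(1-\alpha)\ge1$}

In this range an exponential profile of rate $k$ travels inward with speed at
least of order $k^\beta$.

\begin{proof}[Proof of Theorem \ref{t:3}\,{\rm(a)}]
Suppose that $u$ is a solution, and let $v=u_*$. By Proposition \ref{p:small},
the divergence of $v$ in \eqref{bc} is uniform on some time interval. After a
time shift and the addition of a constant, this interval is $[0,T)$ and
$v(\cdot,0)\ge0$. By (A2) and (A3) there is $\kappa>0$ with
\[
f(kp\,g(p))\ge\kappa k^\beta p^{\beta(1-\alpha)}\ge\kappa k^\beta p
\qquad\text{for all }k,p\ge1 .
\]
For $k\ge1$ let $z=\exp\big(k(x-b+\kappa k^\beta t)\big)-1$. Where $z\ge0$ we have
$p=z_x\ge1$, $z_{xx}=kp$ and $z_t=\kappa k^\beta p$. So $\max\{z,0\}$ is a bounded
subsolution on $I\times[0,T)$ that vanishes at $t=0$. Lemma \ref{l:bdd} gives
$z\le v$. Letting $k\to\infty$, we find $v=\infty$ on $I\times(0,T)$, a
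contradiction.
\end{proof}

\appendix

\section{Uniformity in the boundary condition}\label{s:app}

We show that \eqref{bc} implies the uniformity used above when $\alpha>2$ or
$\alpha<1$, and that it need not do so in between. For a supersolution $v$, put
\[
d(x)=b-|x|,\qquad
m(\tau)=\liminf_{d(x)\to0,\ t\to\tau,\ t\ge\tau}v(x,t).
\]

\begin{lem}\label{l:time}
\begin{itemize}
\item[(a)] Let $\ell$ be affine, $I'\subset I$ open, and $t_j\uparrow\tau$. If
$v(\cdot,t_j)\ge\ell$ on $I'$ for all $j$, then $v(\cdot,\tau)\ge\ell$ on $I'$.
\item[(b)] If $v(\cdot,s)\to\infty$ at $\pm b$ and $m\ge M$ on $[s,T)$, then
$\liminf_{x\to\pm b}\inf_{s\le t<T}v(x,t)\ge M$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $I''\subset I'$ be a compact interval centered at $x_0$. On
$I''\times[0,\tau+1]$ the function $v$ is bounded below. So (V1) gives
$v\ge\ell-A(x-x_0)^2-B(t-t_j)$ on $I''\times[t_j,\tau+1)$, with $A$ and $B$ large
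and independent of $j$. Evaluate at $(x_0,\tau)$ and let $j\to\infty$.

(b) For $M'<M$ take an increasing affine $\ell\le v(\cdot,s)$ with $\ell(b)=M'$.
If $v\ge\ell$ at a time $\tau\in[s,T)$, this remains true for a short time
afterwards: near $\pm b$ because $m(\tau)>M'$, and in between by (V1). Together
with (a), this gives $v\ge\ell$ on $I\times[s,T)$.
\end{proof}

\subsection{The case $\alpha>2$}

The barrier below imitates the bounded traveling waves of \cite{KL}.

\begin{prop}\label{p:large}
If $\alpha>2$ and {\rm(B2$'$)} holds, then every solution $u$ satisfies
\eqref{U}.
\end{prop}

\begin{proof}
Let $v=u_*$. By Lemma \ref{l:time}\,(b) it is enough to show that
$m(\tau)=\infty$ for all $\tau\ge0$. Given $M$, choose a small $r\le1$ with
$v(\cdot,\tau)\ge M+1$ on $(b-3r,b)$. The function
$h(y)=(r^2-y^2)^{(\alpha-2)/(\alpha-1)}$ is concave on $(-r,r)$, takes values in
$(0,1]$, and has infinite slopes at $\pm r$. By \eqref{rate}, $f(\A[h])\ge-K$ for
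some $K>0$. For $\rho<r$, let $h_\rho$ be $h|_{[-\rho,\rho]}$ continued by its
tangent lines. Then
\[
M+h_\rho(x-x_1)-K(t-\tau)
\]
is a subsolution; at the junctions, test functions have $\varphi_{xx}\ge0$.

Let $b-2r<x_1<b-r$, and let $I'\subset(b-3r,b)$ be a compact interval containing
$[x_1-r,x_1+r]$ in its interior. At the ends of $I'$ the subsolution tends to
$-\infty$ as $\rho\uparrow r$. So for $\rho$ near $r$ it lies below $v$ on
$I'\times[\tau,\tau+1)$, by (V1). Letting $\rho\uparrow r$ and varying $x_1$, we
get $v\ge M-K(t-\tau)$ on $(b-3r,b)\times[\tau,\tau+1)$. The same holds at $-b$,
so $m(\tau)\ge M$.
\end{proof}

\subsection{The case $\alpha<1$}

Here we use Baire's theorem in its classical role of making a pointwise bound
uniform on a portion of a closed set.

\begin{prop}\label{p:small}
Let $\alpha<1$ and assume {\rm(A3)}. If a supersolution $v$ satisfies \eqref{bc},
then the divergence in \eqref{bc} is uniform on some time interval.
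\end{prop}

\begin{proof}
The sets $\{t>0:v(\cdot,t)\ge-n\}$ cover $(0,\infty)$. By Baire's theorem one of
them is dense in an open interval $J$, and by Lemma \ref{l:time}\,(a) it contains
$J$. So we may assume $v\ge0$ on $I\times J$. Fix $M>0$. By Lemma
\ref{l:time}\,(b) it is enough to prove $m\ge M$ on $J$. Put
$\sigma=\beta(2-\alpha)$, and for $0<2\delta<\min\{1,b\}$ let
\[
E_\delta=\{\tau\in J:\ v(x,\tau)\ge M+1\text{ whenever }d(x)<2\delta\}.
\]

\emph{Step 1. There is $K=K(M,f,g)>0$ such that, for $\tau\in E_\delta$ and
$\tau<t\in J$,}
\begin{equation}\label{cone}
v(x,t)\ge M\qquad\text{if}\quad
\rho(t):=(K(t-\tau))^{1/\sigma}\le d(x)<\delta .
\end{equation}
Let $d(x_1)=2r<\delta$ and $\xi=|x-x_1|/r\le1$. Put $h=(M+1)(1-\xi^q)$, where
$q\ge2$ is an even integer with $q-2\ge\alpha(q-1)$. For $\xi>0$, (A2) gives
$g(h')\le Cr^\alpha(1+\xi^{-\alpha(q-1)})$, while $|h''|\le Cr^{-2}\xi^{q-2}$. So
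$|\A[h]|\le Cr^{\alpha-2}$, and by (A3) the function
$h-K(2r)^{-\sigma}(t-\tau)$ is a subsolution on $\{\xi\le1\}$ for a suitable $K$.
It lies below $v$ by (V1). Evaluating at $x_1$ gives \eqref{cone}.

\emph{Step 2. Let $\tau\in E_\delta$ and $\tau<t_1\in J$, with $\rho(t_1)<\delta$
and $m\ge M$ on $(\tau,t_1)$. Then $v\ge M$ for $d(x)<\delta$ and $\tau<t<t_1$.}

By \eqref{cone}, only the set $D=\{0<d(x)<\rho(t),\ \tau<t<t_1\}$ remains. For
$\eta,c>0$ define on $D$
\[
w=M-3\eta+\eta e^{d(x)/\rho(t)}+c\log\frac{t-\tau}{t_1-\tau}.
\]
We have $|w_x|\asymp\rho^{-1}$ and $w_{xx}\asymp\rho^{-2}$, hence
$f(\A[w])\asymp\rho^{-\sigma}$, with constants that depend on $\eta$ but not on
$c$. Also $w_t\le cK\rho^{-\sigma}$. So $w$ is a smooth subsolution for small
$c$. Moreover $\sup_Dw<M$, and $w\to-\infty$ uniformly as $t\downarrow\tau$.

For $\vep>0$, the function $v-w+\vep/(t_1-t)$ is therefore positive near
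$\partial D$. This follows from $v\ge0$ near $t=\tau$ and $t=t_1$, from
\eqref{cone} near $d=\rho$, and from Lemma \ref{l:time}\,(b) near $d=0$. Since $v$
is a supersolution, this function has no local minimum in $D$, so it is positive
in $D$. Let $\vep$, $c$ and $\eta$ tend to $0$, in this order.

\emph{Step 3. Conclusion.}
Suppose that the closure $Z$ of $\{t\in J:m(t)<M\}$ in $J$ is not empty. The sets
$E_{1/n}$ cover $Z$. By Baire's theorem there are $\delta$ and an open interval
$J'\subset J$ meeting $Z$ such that $E_\delta\cap Z\cap J'$ is dense in
$Z\cap J'$. Shrinking $J'$, we may assume $K|J'|<\delta^\sigma$. Pick $t_0\in J'$
with $m(t_0)<M$. We claim that
\[
v(x,t)\ge M\qquad\text{for }d(x)<\delta\text{ and }t_0<t\in J' .
\]
This is clear if $t\in E_\delta$. If $t\notin Z$, let $\tau$ be the last point of
$Z$ before $t$. It belongs to $E_\delta$ or is an increasing limit of points of
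$E_\delta$, so $\tau\in E_\delta$ by Lemma \ref{l:time}\,(a). Step 2 then applies
with $t_1$ slightly larger than $t$. These two kinds of times are dense, and
Lemma \ref{l:time}\,(a) covers the others. The claim and \eqref{bc} at $t_0$ give
$m(t_0)\ge M$, a contradiction.
\end{proof}

\subsection{Non-uniqueness without (U)}

The following data satisfy (A1), (A2) with $\alpha=3/2$, and (B3) with
$\gamma_\pm=1=\frac{2-\alpha}{\alpha-1}$. The function $f$ makes concave parts of
the graph fall fast and convex parts rise slowly, so a narrow valley can open at
the boundary.

\begin{prop}\label{p:example}
Let $b=1$, $g(p)=(1+p^2)^{-3/4}$ and $u_0(x)=2/(1-x^2)$. Let $f(s)=\log(1+s)$ for
$s\ge0$ and $f(s)=1-e^{-s}$ for $s\le0$. Then \eqref{eq}--\eqref{ic} has at least
two solutions.
\end{prop}

\begin{proof}
Write $y=1-x$. For $0<y\le2t$ and $0<t\le t_0$, with $t_0$ small, let
\[
z(y,t)=\frac{y}{t(y+t^2)}+\frac{t^8}{y}+\sqrt t .
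\]
With $P=t/(y+t^2)^2$ we have $1\le P\le t^{-3}$ and
\[
z_t\ge\frac1{2\sqrt t}-\frac{3y}{t^2(y+t^2)},\qquad
z_y=P-\frac{t^8}{y^2},\qquad
z_{yy}=-\frac{2P^{3/2}}{\sqrt t}+\frac{2t^8}{y^3}.
\]
We check that $z$ is a supersolution. If $y\le t^6$, then $|z_y|\ge t^8/(2y^2)$,
so $\A[z]\le6t^{-4}$. If $t^6\le y\le t^4$, then $\A[z]\le2t^{-10}$ because
$g\le1$. In both cases
\[
f(\A[z])\le\log(1+2t^{-10})\le\frac1{2\sqrt t}-3\le z_t .
\]
If $y\ge t^4$, then $(y+t^2)/y\le2t^{-2}$, which gives $|z_y|\le P$ and
$z_{yy}\le-P^{3/2}/\sqrt t$. Hence $\A[z]\le-1/(2\sqrt t)$ and
\[
f(\A[z])\le1-e^{1/(2\sqrt t)}\le-3t^{-2}\le z_t .
\]

Let $K>0$ be an upper bound for $f(\A[u_0])$ and $f(\A[z(\cdot,t_0)])$. Put
$\bar t=\min\{t,t_0\}$ and
\[
V(x,t)=Kt+\begin{cases}
\min\{u_0(x),z(y,\bar t\,)\}&\text{if }y\le2\bar t,\\
u_0(x)&\text{otherwise.}
\end{cases}
\]
On $y=2t$ we have $z\sim1/t$ and $u_0\sim1/(2t)$ as $t\to0$, so $z>u_0$ there.
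Thus $V$ is continuous on $Q_0$, and it is a supersolution, being locally a
minimum of supersolutions. (At $t=t_0$, use the time derivative from the left.)
Furthermore $V>0$, $V(\cdot,0)=u_0$, and for each $s>0$ we have $V\to\infty$ as
$x\to\pm1$, uniformly in $t\ge s$. However, $V(1-t^5,t)\to0$ as $t\to0$.

Let $\tilde u$ be the supremum of all subsolutions below $V$. Then
$0\le\tilde u\le V$, and $\tilde u=\tilde u^*$ is a subsolution by (V2). By (V3),
$\tilde u_*$ is a supersolution, since any $\hat u$ as in (V3) stays below $V$ by
(V1). As $V$ is continuous and positive, the functions $P_-$ of \eqref{parab} lie
below $V$ for large $A$ and $B$. This gives the initial condition.

The functions $w$ of \eqref{log} are bounded and satisfy $w\le ct$. So for
$\vep>0$ we have $w-\vep\le V$ at $t=0$, and near $x=\pm1$ for all times. By
(V1), $w\le V$, and hence $w\le\tilde u_*$. This gives \eqref{bc} as before.

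Thus $\tilde u$ is a solution with $\tilde u(1-t^5,t)\to0$. The solution of
Proposition \ref{p:exist} is a different one, since it is at least $\min u_0=2$.
\end{proof}

\end{document}
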